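# Symplectic duality and the Bouchard–Eynard recursion on arbitrary spectral curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the symplectic duality $X\mapsto Xe^{-P(y)}/R(y)$ carries topological recursion to topological recursion. The recursion is taken in the Bouchard–Eynard form, with no assumption of genericity or admissibility. The duality holds if and only if $X$ is meromorphic over the finite zeros and poles of $R$. The proof uses a reciprocity formula for free fermions, which also gives the $x$–$y$ duality for the Bouchard–Eynard recursion with arbitrary meromorphic $x$ and $y$.

## 1. Introduction

Symplectic duality replaces the function $X$ on a spectral curve by $w=Xe^{-\psi(y)}$. For $\psi=P+\log R$, with $P$ polynomial and $R$ rational, Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin [ABDKS1] expressed the differentials of topological recursion for $w$ through those for $X$ by a closed formula. They assume that the critical points of $X$ and $w$ are simple and distinct, that $P$ and $R$ have no multiple roots, and that the curve is of "enumerative type", which restricts $X$ at the poles of $y$.

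These assumptions have since been weakened in several ways.

- In [ABDKS2] the duality is factored into two $x$–$y$ swaps. The resulting theorem requires simple zeros of $dX$, $dy$ and $dw$, and requires $\psi$ to be regular at the critical values of $y$.
- Non-generic curves of Hurwitz type are reached by limits in [BBCKS].
- The generalized recursion of [ABDKS5] is compatible with the swap by construction, but differs in general from the Bouchard–Eynard recursion [BE].
- For the Bouchard–Eynard recursion, Chidambaram and Hock [CH] proved the swap formula on the admissible monomial curves $x=z^r$, $y=z^{s-r}$.

We remove all the assumptions of [ABDKS1] listed above and replace them by one condition, which is necessary and sufficient. We keep the setting of that paper: $y$ is meromorphic and $\psi=P+\log R$. Logarithmic $y$ and non-integer powers of $R$, which [ABDKS2] allows for simple ramification, are not treated.

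Our main tool is the commutator of the Fock space lifts of two resolvents. For commuting operators such commutators give the tame and Contou-Carrère symbols [ADK, AP]. A related determinant appears in the two-matrix model [BeE].

### 1.1. Two forms of the recursion

#### 1.1.1. The residue formula

A *spectral curve* $(\Sigma,X,y,B)$ consists of a compact connected Riemann surface, its Bergman kernel $B$ normalized on $\mathfrak A$-cycles, a non-constant meromorphic function $y$, and a possibly multivalued function $X=e^x$ such that $dx$ is a nonzero meromorphic form. Put $\lambda=y\,dx$.

We attach to each point $q$ a finite cyclic group $G_q=G_q(X)$. It is trivial if $\operatorname{Res}_q dx\notin\mathbb Z$. Otherwise it consists of the finite-order germs of automorphisms of $(\Sigma,q)$ that preserve $X$. Thus $G_q$ is the local deck group wherever $X$ is meromorphic, including at its zeros and poles. At an essential singularity we have $X=z^c\exp(z^{-r})$ in a suitable coordinate, and $G_q$ has order $\gcd(r,c)$ when $c\in\mathbb Z$. We require that no $\sigma\ne1$ in $G_q$ preserve $y$, since otherwise a denominator below vanishes.

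The recursion starts from $\omega^{(0)}_2=B$ and reads
$$
\omega^{(g)}_{n+1}(z_0,z_1,\dots,z_n)=\sum_q\operatorname*{Res}_{z=q}\int_q^zB(z_0,\cdot)\sum_{\varnothing\ne K\subset G_q\setminus\{1\}}\frac{(-1)^{|K|+1}\,\mathcal E^{(g)}(z,Kz;z_1,\dots,z_n)}{\prod_{\sigma\in K}(\lambda(z)-\lambda(\sigma z))}.\tag{1.1}
$$
Here $\mathcal E^{(g)}$ is the sum of all products $\prod_i\omega^{(g_i)}$ obtained by partitioning $\{z\}\cup Kz$ into blocks and distributing $z_1,\dots,z_n$ among them, with $\sum(g_i-1)=g-1-|K|$ and no factor $\omega_1^{(0)}$.

For meromorphic $X$ this is the recursion of [BE]. The choice of $G_q$ at essential singularities is ours, and differs from the transalgebraic prescription of [BKW]. By Proposition 3.4, a point contributes nothing if $\sigma^*\lambda-\lambda$ has a pole for every $\sigma\neq1$ in $G_q$.

A *system* is a collection of symmetric meromorphic differentials $\omega^{(g)}_n$, $(g,n)\ne(0,1)$, with $\omega^{(0)}_2=B$, whose stable members have poles only on divisors $z_i=\mathrm{const}$, no residues and no $\mathfrak A$-periods. At most one system solves (1.1). There is one exactly when (1.1) produces symmetric differentials, which is not always the case [BBCCN].

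#### 1.1.2. Loop equations

Put $\omega_n=\sum_g\hbar^{2g-2+n}\omega^{(g)}_n$. Regard these as the connected correlators of a current $J$, so that $\langle J(z_1)\cdots J(z_n)\rangle$ is the sum of $\prod\omega_{|I|}(z_I)$ over set partitions. Let
$$
\mathcal R_{G,\lambda}(z)=J(z)\prod_{\sigma\in G\setminus\{1\}}\Big(1-\frac{\hbar J(\sigma z)}{\lambda(z)-\lambda(\sigma z)}\Big).
$$
If $z_j$ runs over a $G$-orbit, partial fractions give
$$
\prod_j\frac{Y-y(z_j)-\hbar J(z_j)/dx}{Y-y(z_j)}=1-\hbar\sum_j\frac{\mathcal R(z_j)/dx}{Y-y(z_j)},\qquad \sum_j\mathcal R(z_j)=\sum_jJ(z_j).\tag{1.2}
$$
In particular $\mathcal R$ has no residue. Expanding the product in $\mathcal R$, we see that a system solves (1.1) if and only if
$$
\langle \mathcal R_{G_q,\lambda}(z)\,J(z_1)\cdots J(z_n)\rangle\quad\text{is holomorphic at $z=q$, for all $q$ and $n$.}\tag{1.3}
$$

### 1.2. Symplectic duality

Let $\mathcal S(u)=(e^{u/2}-e^{-u/2})/u$ and
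$$
\mathbb W(z,u)=\frac{dx}{u\hbar}\,e^{u(\mathcal S(u\hbar\partial_x)-1)y}\;{:}\exp\Big(u\hbar\,\mathcal S(u\hbar\partial_x)\frac{J(z)}{dx}\Big){:}\,,
$$
where the colons subtract $dx_1dx_2/(x_1-x_2)^2$ from each self-contraction. The *swap* of a system with respect to $(x,y)$ consists of the connected correlators $\tilde\omega_n$ of
$$
\tilde J(z)=\sum_{r\ge0}\Big(-d\frac1{dy}\Big)^r[u^r]\,\mathbb W(z,u).\tag{1.4}
$$
It equals $(-1)^n\omega_n^\vee$ in the notation of [ABDKS2]. We use two known facts, valid without any recursion ([ABDKS3]; [ABDKS2, §3.3]): the stable $\tilde\omega^{(g)}_n$ are regular on the diagonals, and the swap with respect to $(y,-x)$ is inverse to (1.4). Since $\tilde J-J$ is exact, the swap of a system is a system.

For a polynomial $P$ and a rational function $R\neq0$, put
$$
\psi=P+\log R,\qquad \tilde\psi=P+\mathcal S(\hbar\partial_\theta)^{-1}\log R,\qquad x^\dagger=x-\psi(y),\qquad w=e^{x^\dagger}.
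$$
Let $\chi(\theta)$ be the series with rational coefficients such that $\chi'=(\tilde\psi-\psi)/\hbar$ and $\chi(\infty)=0$. The *dual system* $\omega^\dagger$ is obtained in three steps: swap with respect to $(x,y)$, add $d\chi(y)$ to $\tilde\omega_1$, and swap with respect to $(y,-x^\dagger)$. By [ABDKS2, §5], this is the transformation of [ABDKS1] for $\hat\psi=\mathcal S(\hbar\partial_\theta)P+\log R$. In terms of currents it reads
$$
J^\dagger=\sum_{j\ge0}\Big(d\frac1{dx^\dagger}\Big)^j[v^j]\Big(\sum_{r\ge0}L_r(v,y)[u^r]\mathbb W(z,u)+\frac{L_0(v,y)-1}{v\hbar}\,dy\Big),\tag{1.5}
$$
where $L_r=(\partial_\theta+v\psi')^r\exp\big(v(\mathcal S(v\hbar\partial_\theta)\tilde\psi-\psi)\big)$.

**Theorem 1.1.** *Let $(\Sigma,X,y,B)$ be any spectral curve, and let $P,R$ be arbitrary with $w$ non-constant. Consider the condition*

**(M)** *$X$ is meromorphic at each point $q$ for which $y(q)\in\mathbb C$ is a zero or a pole of $R$.*

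1. *If (M) holds, then a system $\omega$ solves (1.1) on $(\Sigma,X,y,B)$ if and only if $\omega^\dagger$ solves (1.1) on $(\Sigma,w,y,B)$. In particular, the recursion is symmetric on one curve exactly when it is symmetric on the other.*
2. *If (M) fails and $\omega$ solves (1.1) on $(\Sigma,X,y,B)$, then $\omega^\dagger$ does not solve (1.1) on $(\Sigma,w,y,B)$.*

**Theorem 1.2.** *Let $x,y$ be meromorphic. A system solves (1.1) on $(\Sigma,e^x,y,B)$ if and only if its swap solves (1.1) on $(\Sigma,e^y,-x,B)$.*

In Theorem 1.2, $G_q$ is the deck group of $x$ at every point, including the poles. So this is the $x$–$y$ duality for the Bouchard–Eynard recursion, extending [CH] from monomial curves to all algebraic curves.

**Remark 1.3.** Condition (M) is automatic when $X$ is meromorphic, or is a meromorphic function times the exponential of a polynomial in $y$. This class is closed under the duality, and on it the theorem needs no hypothesis.

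**Remark 1.4.** The dual curve need not be admissible. Take $X=1+z$, $y=z^2$, $P=0$, $R=\theta^{-2}$. The recursion for $X$ is trivial. The function $w=z^4(1+z)$ has at $z=0$ a point of type $(r,s)=(4,2)$, which violates the condition $r\equiv\pm1\pmod s$ of [BBCCN, BBCKS]. The recursion for $w$ is nevertheless symmetric, and (1.5) solves it in closed form.

**Remark 1.5.** The data $X=z(1+z)^{1/2}$, $y=z$, $P=0$, $R=1+\theta$ satisfy the hypotheses stated in [ABDKS1] but violate (M). Such coincidences of singularities must therefore be excluded there too.

### 1.3. Generalized fully simple maps

The generating differentials of generalized ordinary and fully simple maps [ABDKS1, §1.3] are related by (1.5), according to [BDKS, Theorem 4.14]. Theorem 1.1 thus has the following consequence.

**Corollary 1.6.** *Suppose that the ordinary differentials solve (1.1) on $(\mathbb P^1,X,\Theta,B)$. Then the fully simple differentials solve it on $(\mathbb P^1,Xe^{-\psi(\Theta)},\Theta,B)$ if and only if (M) holds. No genericity is required of $P$, $R$ or the critical points.*

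### 1.4. Organization of the paper

Section 2 translates the problem into the Fock space at one point of $\Sigma$ and proves the reciprocity formula. Section 3 establishes three invariance properties of the loop equations, the first of which gives Theorem 1.2. Section 4 proves Theorem 1.1.

## 2. Fock space and reciprocity

### 2.1. Operators and their lifts

Fix a point $q$ with local coordinate $z$. Let $\mathcal D$ be the ring of differential operators with coefficients in $\mathbb C((z))$, acting on half-densities. The operator $\partial_x$ sends $f\sqrt{dx}$ to $(df/dx)\sqrt{dx}$. Hence $\partial_x=\xi^{-1/2}\partial_a\,\xi^{-1/2}$ when $dx=\xi\,da$.

Put $\mathcal U=1+\hbar\mathcal D[[\hbar]]$. Commutation with a non-constant function $\alpha$ is surjective on $\mathcal D$. So every $\hat\alpha\in\alpha+\hbar\mathcal D[[\hbar]]$ equals $U^{-1}\alpha U$ for some $U\in\mathcal U$, and this defines functions of $\hat\alpha$. Logarithms and exponentials are allowed, since conjugation involves only derivatives.

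We use the boson–fermion correspondence [MJD]. The Fock space $\mathcal F=\bigoplus_m\mathcal F_m$ carries the current $J(z)=\sum J_kz^{-k-1}dz$, with $[J_k,J_l]=k\delta_{k+l,0}$, the charge shift $\mathsf S$, and the fermion
$$
\phi(z)=\mathsf S\,z^{J_0}\exp\Big(\sum_{k>0}\frac{J_{-k}z^k}k\Big)\exp\Big(-\sum_{k>0}\frac{J_kz^{-k}}k\Big)\sqrt{dz}.\tag{2.1}
$$
Changes of coordinate act on $\mathcal F$, so we may change $z$ freely. The bilinears $\mathcal O(D)=-\operatorname{Res}{:}(D\phi)\phi^*{:}$ form a projective representation of $\mathcal D$, with $\mathcal O(f)=-\operatorname{Res}fJ$ for functions $f$.

A *lift* of an invertible operator $M$ is an operator $\underline M$ such that $\phi\,\underline M=\underline M\,(M\phi)$. It is unique up to a scalar. If $M|_{\hbar=0}$ is a unit of $\mathbb C[[z]]$, we take $\underline M=\exp\mathcal O(\log M)$. This converges because the $J_k$ with $k>0$ are locally nilpotent.

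### 2.2. From correlators to vectors

Expand the correlators of a system in the region $|z_1|>\dots>|z_n|$ near $q$. This gives a functional on the Heisenberg algebra that determines the system. For partitions $\mu,\nu$, write $J_{-\mu}$ and $J_\nu$ for the corresponding monomials. Only stable differentials have poles at $q$. Hence, modulo any power of $\hbar$, we have $\langle J_{-\mu}J_\nu\rangle=0$ for large $|\nu|$, uniformly in $\mu$.

Let $\Pi={:}\exp(-\sum_{k>0}J_{-k}J_k/k){:}$ be the vacuum projector. Define $Z_\mu\in\mathcal F_0[[\hbar]]$ by $\langle0|J_\nu Z_\mu\rangle=\langle J_{-\mu}\Pi J_\nu\rangle$. The elements $J_{-\mu}\Pi J_\nu$ topologically span the algebra, and $\langle J_{-\mu}\Pi J_\nu\Phi\rangle=\langle0|J_\nu\Phi Z_\mu\rangle$. Therefore $\langle\Phi'\Phi\rangle=0$ for all $\Phi'$ if and only if $\Phi$ kills all the $Z_\mu$.

For $U\in\mathcal U$, put
$$
\operatorname{Sol}(U,G,\lambda)=\{Z\in\mathcal F_0[[\hbar]]:\ \mathcal R_{G,\lambda}(\zeta)\,\underline U Z\text{ has no pole at }\zeta=0\}.
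$$
Products of currents at distinct points of an orbit are defined by Wick's rule. Condition (1.3) at $q$ says that all $Z_\mu$ lie in $\operatorname{Sol}(1,G_q,\lambda)$. For the system with current $\underline U^{-1}J\underline U$, the same condition is expressed by $\operatorname{Sol}(U,\cdot,\cdot)$.

The space $\operatorname{Sol}$ is unchanged by two operations:

- **(T1)** adding a $G$-invariant form to $\lambda$;
- **(T2)** replacing $U$ by $e^\gamma U$, where $\gamma\in\hbar\mathbb C[[z,\hbar]]$ is $G$-invariant.

The first is clear. The second holds because $\operatorname{Res}\gamma J$ kills $\operatorname{Sol}(1,G,\lambda)$, by (1.2).

### 2.3. The duality as a conjugation

Put $\hat y=y+\hbar\partial_x$.

**Lemma 2.1.** *There is $U=U_{x,y}\in\mathcal U$ such that*
$$
\tilde J=\underline U^{-1}J\underline U,\qquad U\hat yU^{-1}=y,\qquad UxU^{-1}=x-\hbar\partial_y .
$$

*Proof.* Choose $U$ with $U\hat yU^{-1}=y$. By bosonization, $\mathbb W(z,u)$ is a point-split fermion bilinear. Hence $\operatorname{Res}f\tilde J=-\mathcal O(D_f)+\text{scalar}$, where $D_f$ depends on $f$ through a differential operator in each order of $\hbar$.

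For $f=e^{vy}$, integration by parts in (1.4) replaces $u$ by $v$ and gives $D_f=e^{v\hat y}=U^{-1}fU$. These functions determine a differential operator in $f$, so $D_f=U^{-1}fU$ for all $f$. Thus $\tilde J-\underline U^{-1}J\underline U$ is a scalar form of order $\hbar$. It has no residue, so it equals $d\gamma$ for some $\gamma$. Replacing $U$ by $e^\gamma U$ gives the first two identities.

Construct $U'$ in the same way for $(y,-x)$. The two swaps are mutually inverse on all systems. This is an identity of differential polynomials in $J$, because $\omega_1^{(1)}$ can be any exact form. Hence $U'U$ is a scalar, and $U'(-x+\hbar\partial_y)U'^{-1}=-x$ gives the third identity. ∎

The lift of $e^{\chi(y)}$ conjugates $J$ to $J+d\chi(y)$. Consequently
$$
J^\dagger=\underline V^{-1}J\underline V,\qquad V=U_{x^\dagger,y}^{-1}\,e^{\chi(y)}\,U_{x,y}.\tag{2.2}
$$
The operator $V$ is characterized up to a scalar by
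$$
V^{-1}(y+\hbar\partial_{x^\dagger})V=\hat y,\qquad V^{-1}x^\dagger V=x-\tilde\psi(\hat y).\tag{2.3}
$$
In particular, composing dualities corresponds to adding the series $\tilde\psi$.

### 2.4. The reciprocity formula

Let $\hat\alpha=U^{-1}\alpha U$, with $\alpha\in\mathbb C((z))$ non-constant, and let $A$ be an indeterminate. After a change of coordinate there are two cases:

- $\alpha=\alpha(0)+z^r$, and we put $\boldsymbol\alpha=\alpha(0)+A$ and $\delta=0$;
- $\alpha=z^{-r}$, and we put $\boldsymbol\alpha=A^{-1}$ and $\delta=r$.

Let $\zeta_1,\dots,\zeta_r$ be the roots of $z^r=A$, and define
$$
\alpha_+=\underline U^{-1}\,\mathsf S^{r-\delta}\exp\Big(\sum_{n>0}\frac{J_{-rn}A^n}n\Big)\underline U,\qquad
\alpha_-=\underline U^{-1}\,\mathsf S^{-\delta}\exp\Big(\sum_{n>0}\frac{J_{rn}A^{-n}}n\Big)\underline U .
$$
These are lifts of scalar multiples of $\boldsymbol\alpha-\hat\alpha$, expanded in $A$ and in $A^{-1}$ respectively. On a fixed vector and modulo a power of $\hbar$, the operators $\alpha_-^{\pm1}$ are polynomial in $A^{-1}$.

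By (2.1), $\prod_j(U\phi)(\zeta_j)$ is $\alpha_+\alpha_-^{-1}$ times a scalar that depends on $A$ and on the charge, but not on $\hbar$. Let $\Lambda_\alpha(M)$ be $\prod_j(UM\phi)(\zeta_j)$ divided by this scalar, and put
$$
Q_\alpha(M)=\alpha_+^{-1}\Lambda_\alpha(M)\,\alpha_- .
$$
Both depend only on $M$ modulo the right ideal generated by $\boldsymbol\alpha-\hat\alpha$. We have
$$
\Lambda_\alpha(M)\,\underline E=\underline E\,\Lambda_\alpha(ME),\tag{2.4}
$$
up to a scalar of the same kind when $\underline E$ changes the charge. In each order of $\hbar$, $Q_\alpha(M)$ is a Wick polynomial in the $J(\zeta_j)$ and their derivatives. If $M|_{\hbar=0}$ is a function $m$, then $Q_\alpha(M)|_{\hbar=0}=\prod_j m(\zeta_j)$.

For $U=1$ we have, on $\mathcal F_0$,
$$
Q_\alpha(Y-y-\hbar\partial_\alpha)=\prod_j\big(Y-y(\zeta_j)-\hbar J(\zeta_j)/d\alpha\big).\tag{2.5}
$$
To see this, differentiate the normally ordered form of $\prod_j\phi(\zeta_j)/\sqrt{d\alpha(\zeta_j)}$. Its scalar factor is $\prod_{i<j}(\zeta_i-\zeta_j)\prod_j\alpha'(\zeta_j)^{-1/2}$. The mixed second logarithmic derivatives of this factor are the Wick contractions. The first logarithmic derivatives equal $\delta/\zeta_j$ on the fibre, and cancel against the charge $-\delta$ of $\alpha_-$.

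We shall later specialize parameters such as $A$ to series in a variable $\zeta$. Identities are always derived first with independent parameters. When applied to a vector and reduced modulo a power of $\hbar$, the expressions we specialize are power series divided by monomials, so the substitution is legitimate.

Now take a second operator $\hat\beta$, with indeterminate $T$ in place of $A$. Put
$$
\Delta_\alpha=\prod_j(\boldsymbol\beta-\beta(\zeta_j)),\qquad \Gamma_{\alpha,\beta}=Q_\alpha(\boldsymbol\beta-\hat\beta)/\Delta_\alpha .
$$
For signs $\epsilon,\epsilon'$, let $C_{\epsilon\epsilon'}$ be the commutator $\alpha_\epsilon^{-1}\beta_{\epsilon'}^{-1}\alpha_\epsilon\beta_{\epsilon'}$ divided by its value at $\hbar=0$, which is a scalar. It is a power series in $A^{\epsilon1}$ and $T^{\epsilon'1}$.

Assume that no nontrivial automorphism preserves both $\alpha$ and $\beta$. Define the residue of $\Gamma_{\alpha,\beta}\,d\boldsymbol\alpha\,d\boldsymbol\beta$ along the curve by
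$$
\rho_{\alpha,\beta}(\zeta)=\frac{Q_\alpha(\boldsymbol\beta-\hat\beta)\,d\boldsymbol\alpha}{\partial\Delta_\alpha/\partial\boldsymbol\beta}\bigg|_{\boldsymbol\alpha=\alpha(\zeta),\ \boldsymbol\beta=\beta(\zeta)} .
$$

**Lemma 2.2 (reciprocity).** *Expanded in powers of $T^{-1}$, we have $\Gamma_{\alpha,\beta}=C_{+-}C_{--}^{-1}$. If $C_{--}Z=Z$, then*
$$
\rho_{\alpha,\beta}Z=-C_{++}\,\rho_{\beta,\alpha}Z ,\tag{2.6}
$$
*where $C_{++}$, restricted to the curve, is an invertible power series in $\zeta$.*

*Proof.* By (2.4), for either sign $\epsilon$ and up to a scalar independent of $\hbar$,
$$
Q_\alpha(\boldsymbol\beta-\hat\beta)=\alpha_+^{-1}\beta_\epsilon^{-1}\alpha_+\alpha_-^{-1}\beta_\epsilon\alpha_- .
$$
Setting $\hbar=0$ fixes the scalar, and gives $\Gamma_{\alpha,\beta}=C_{+\epsilon}C_{-\epsilon}^{-1}$ in the corresponding expansion. Exchanging $\alpha$ and $\beta$ gives $\Gamma_{\beta,\alpha}=C_{-+}^{-1}C_{--}$.

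Suppose that $C_{--}Z=Z$. Modulo any power of $\hbar$, the vector $C_{-+}^{-1}Z$ lies in $\mathcal F[A^{-1}][[T]]$, and
$$
Q_\beta Z=\Delta_\beta\,C_{-+}^{-1}Z,\qquad Q_\alpha Z=\Delta_\alpha\,C_{++}C_{-+}^{-1}Z .
$$
Thus $Q_\alpha Z=(\Delta_\alpha/\Delta_\beta)\,C_{++}Q_\beta Z$. Both $\Delta_\alpha$ and $\Delta_\beta$ are reduced equations of the same germ of curve, so their ratio is a monomial in $A,T$ times a unit. Restricting to the curve gives (2.6). ∎

## 3. Loop equations

We write $\operatorname{Deck}(a)$ for the local deck group of a meromorphic germ $a$.

### 3.1. The swap

**Proposition 3.1.** *Let $x,y\in\mathbb C((z))$ be non-constant, with no common nontrivial deck transformation. Then*
$$
\operatorname{Sol}(1,\operatorname{Deck}x,\,y\,dx)=\operatorname{Sol}(U_{x,y},\operatorname{Deck}y,\,-x\,dy).
$$

*Proof.* Take $\hat\alpha=x$ and $\hat\beta=\hat y$. By (2.5) and Lemma 2.1,
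$$
\rho_{x,y}=-\hbar\,\mathcal R_{\operatorname{Deck}x,\,y\,dx},\qquad \rho_{y,x}=\hbar\,\underline U^{-1}\mathcal R_{\operatorname{Deck}y,\,-x\,dy}\,\underline U .
$$
By (2.6) and symmetry, it suffices to show that $C_{--}Z=Z$ for every $Z$ in the left-hand space.

By (2.5), $\Gamma_{x,y}$ is the expression (1.2) with $Y=\boldsymbol\beta$. The coefficients of $(\boldsymbol\beta-y(\zeta))^{-1}$ in powers of $T^{-1}$ are holomorphic in $\zeta$, whether $y$ is finite or has a pole. The trace of a holomorphic form is holomorphic. Therefore $\Gamma_{x,y}Z$ is holomorphic in $A$, and equals $Z+O(A^2)$ if $x$ has a pole.

It follows that $C_{--}^{-1}Z=C_{+-}^{-1}\Gamma_{x,y}Z$ is holomorphic in $A$. It is also a series in $A^{-1}$, so it does not depend on $A$. If $x$ is finite, then $C_{--}=1+O(A^{-1})$. If $x$ has a pole, then $C_{+-}=1+O(A)$. In both cases $C_{--}^{-1}Z=Z$. ∎

Applying this at every point of $\Sigma$ proves Theorem 1.2.

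### 3.2. Change of frame

A *frame* is a triple $(U,a,t)$, where $U\in\mathcal U$ and $a,t$ are nonzero elements of $z\mathbb C[[z]]$ with no common nontrivial deck transformation. Put
$$
\hat a=U^{-1}aU,\qquad \hat t=U^{-1}(t+\hbar a\partial_a)U,\qquad \operatorname{Sol}(U,a,t)=\operatorname{Sol}(U,\operatorname{Deck}a,\,t\,da/a).
$$
The requirement $t\neq0$ is harmless, since (T1) allows us to add $a$ to $t$.

We have $\hat t\hat a=\hat a(\hat t+\hbar)$. Let $\mathcal A$ be the local ring of power series in $\hat a,\hat t,\hbar$ with this relation. It embeds in $\mathcal D[[\hbar]]$, as one sees from the symbols $F(a(z),t(z)+\pi)$, where $\pi$ is the symbol of $\hbar a\partial_a$.

**Lemma 3.2.** *Let $U=1$, and suppose that $\mathcal R_{\operatorname{Deck}a,\,t\,da/a}\,Z$ has no pole modulo $\hbar^N$.*

1. *For $F\in\mathcal A$ we have $\mathcal O(F)Z\equiv c(F)Z$ modulo $\hbar^N$, with $c(F)\in\mathbb C[[\hbar]]$ independent of $Z$.*
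2. *For every unit $E=E(\hat t)$, the commutator $a_-^{-1}\underline E^{-1}a_-\underline E$ fixes $Z$ modulo $\hbar^{N+1}$.*

*Proof.* By (2.5) and (1.2),
$$
\Gamma_{a,t}=1-\hbar\sum_j\frac{A\,\mathcal R(\zeta_j)/dA}{T-t(\zeta_j)} .
$$
Hence $\Gamma_{a,t}Z\equiv Z+O(A)$ modulo $\hbar^{N+1}$. As in Proposition 3.1, $C_{--}$ fixes $Z$ modulo $\hbar^{N+1}$. Then so does $C_{+-}|_{A=0}$.

The logarithms of these two operators have the form $\hbar(\mathcal O(F)+\text{scalar})$. Modulo $\hbar\mathcal A$ and up to sign, $F$ equals $\hat a(A-\hat a)^{-1}(T-\hat t)^{-1}$ for the first and $(T-\hat t)^{-1}$ for the second. The coefficients of these two series form a topological basis of $\mathcal A$. This proves (1).

For $E=1-\hat t/T$, the commutator in (2) is $C_{--}$. To pass to products, use the identity
$$
[a_-,\underline E_1\underline E_2]=[a_-,\underline E_2]\;\underline E_2^{-1}[a_-,\underline E_1]\,\underline E_2 .
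$$
By (1), $\underline E_2Z$ is proportional to $Z$ modulo $\hbar^N$, and $[a_-,\underline E_1]\equiv1$ modulo $\hbar$. So (2) holds for $E=\prod_i(1-\hat t/T_i)$ with independent $T_i$. The general case follows by specializing the coefficients and by continuity. ∎

**Proposition 3.3.** *If two frames satisfy $\hat a'\in\hat a\mathcal A^\times$ and $\hat t'\in\hat t+\hat a\mathcal A$, then $\operatorname{Sol}(U,a,t)=\operatorname{Sol}(U',a',t')$.*

*Proof.* The two frames have the same ring $\mathcal A$, and the hypothesis is symmetric. Let $Z\in\operatorname{Sol}(U,a,t)$. By Lemma 3.2, lifts of units of $\mathcal A$, with or without formal parameters, act on $Z$ by scalars. In particular, $C_{--}Z=Z$ for the pairs $(\hat a,\hat t)$ and $(\hat a',\hat t)$.

Put $A=a(\zeta)$ and $T=t(\zeta)$, and define $A',T'$ likewise. Let $I$ be the kernel of the homomorphism
$$
\mathcal A[[\zeta]]\to\mathbb C[[\zeta,\hbar]]/(\hbar A),\qquad \hat a\mapsto A,\quad\hat t\mapsto T .
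$$
As a right ideal, $I$ is generated by $A-\hat a$ and $T-\hat t$, because
$$
\hbar A=(T-\hat t)(A-\hat a)-(A-\hat a)(T-\hat t-\hbar).\tag{3.1}
$$
By hypothesis, the same homomorphism sends $\hat a'$ to $A'$ and $\hat t'$ to $T'$. So the primed frame defines the same ideal, and
$$
A'-\hat a'=(A-\hat a)E+(T-\hat t)F,\qquad T-\hat t=(T'-\hat t')E'+(A'-\hat a')F'.\tag{3.2}
$$
Comparing linear terms at $\zeta=0$ shows that $E$ and $E'$ are units.

We claim that consecutive members of the sequence
$$
\rho_{a,t}Z,\qquad\rho_{t,a}Z,\qquad\rho_{t,a'}Z,\qquad\rho_{a',t}Z,\qquad\rho_{a',t'}Z
$$
differ by invertible operator-valued power series in $\zeta$. The first and third steps are (2.6). For the other two, use (3.2) and
$$
Q_\alpha(ME)Z=(\alpha_+^{-1}\underline E^{-1}\alpha_+)\;Q_\alpha(M)\;\alpha_-^{-1}\underline E\,\alpha_-Z .
$$
The first factor is an invertible power series, and $\alpha_-^{-1}\underline E\alpha_-$ acts on $Z$ by a unit of $\mathbb C[[\zeta,\hbar]]$. The denominators in the two $\rho$'s differ by a unit, as one sees by setting $\hbar=0$ in (3.2).

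Finally, $\rho_{a,t}=-\hbar A\,\underline U^{-1}\mathcal R\,\underline U$, the same holds for the primed frame, and $A'/A$ is a unit. Hence $Z\in\operatorname{Sol}(U',a',t')$. ∎

### 3.3. Distant sheets

**Proposition 3.4.** *Let $H\subset G$ be the subgroup of those $\sigma$ for which $\sigma^*\lambda-\lambda$ is holomorphic. Then $\operatorname{Sol}(U,G,\lambda)=\operatorname{Sol}(U,H,\lambda)$.*

*Proof.* Take $U=1$ and let $|H|=h$, $|G|=hd$. Choose $z$ so that $G$ acts by rotations, and put $a=z^h$. The polar part of $\lambda$ is $H$-invariant. Hence $\lambda=(f(a)+t)\,da/a$, where $f\in\mathbb C((a))$ and $(1,a,t)$ is a frame. Put $A=a(\zeta)$ and $T=t(\zeta)$.

We shall show that if $\mathcal R_HZ$ has no pole modulo $\hbar^N$, then
$$
\mathcal R_GZ\equiv\mathsf U(\zeta)\,\mathcal R_HZ\pmod{\hbar^{N+1}}\tag{3.3}
$$
for an invertible power series $\mathsf U(\zeta)$. Both inclusions then follow by induction on $N$.

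*Step 1: factorization.* For $\vartheta^d=1$, write $\Lambda_\vartheta$ and $a_{\pm,\vartheta}$ for $\Lambda_a$ and $a_\pm$ with parameter $\vartheta A$. Apply (2.5) to $\alpha=a^d$, noting that $d\cdot\alpha\partial_\alpha=a\partial_a-\frac{d-1}2$. Up to a scalar independent of $\hbar$, we obtain
$$
\hbar\mathcal R_G=\prod_\vartheta a_{+,\vartheta}^{-1}\cdot\prod_\vartheta\Lambda_\vartheta\big(m_\vartheta(\hat t)\big)\cdot\prod_\vartheta a_{-,\vartheta},
$$
where
$$
m_1(\tau)=T+\tfrac{d-1}2\hbar-\tau,\qquad m_\vartheta(\tau)=1-\frac{\tau-\frac{d-1}2\hbar}{T+f(A)-f(\vartheta A)}\quad(\vartheta\ne1).
$$
By the definition of $H$, $f(A)-f(\vartheta A)$ has a pole in $A$ for $\vartheta\neq1$. Put $\mathcal P=\mathbb C[[\zeta,\hbar,\tau]]$ and $\mathcal N=\hbar A(T-\tau)\mathcal P+\hbar^2A\mathcal P$. Then
$$
m_\vartheta\in1+A\mathcal P\quad(\vartheta\ne1),\qquad m_1\in T+c\hbar-\tau+\mathcal N,\tag{3.4}
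$$
with $c=\frac{d-1}2$. The factor $\Lambda_1(m_1(\hat t))$ is divisible by $\hbar$. So an error of order $\hbar^{N+1}$ in the vector on which it acts does not affect (3.3).

*Step 2: removing one factor.* Fix $\vartheta\ne1$ and put $E=m_\vartheta(\hat t)$. By (2.4),
$$
\Lambda_\vartheta(E)\,a_{-,\vartheta}=\big(\underline E^{-1}a_{+,\vartheta}\,\underline E\big)\big(\underline E^{-1}a_{-,\vartheta}^{-1}\,\underline E\,a_{-,\vartheta}\big).
$$
The second bracket is $1$ modulo $\hbar$. It acts on a vector congruent to $Z$ modulo $\hbar^N$, because the remaining $a_-$ fix $Z$ to that order by (1.2). By Lemma 3.2(2) we may drop it.

The first bracket is an invertible power series in $\zeta$. It lifts $\hat a\,v(\hat t)-\vartheta A$, where $v=m_\vartheta(\tau)/m_\vartheta(\tau+\hbar)\in1+\hbar A\mathcal P$. Move it to the left using (2.4). Up to scalars independent of $\hbar$, each remaining $m_\eta$ is replaced by
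$$
\frac{\eta\,m_\eta(\tau+\hbar)\,v(\tau)-\vartheta\,m_\eta(\tau)}{\eta-\vartheta}.
$$
This preserves (3.4), with $c$ replaced by $c-1/(1-\vartheta)$.

*Step 3: the last factor.* Remove all $\vartheta\ne1$ in turn. Since $\sum_{\vartheta\ne1}1/(1-\vartheta)=\frac{d-1}2$, we end with $m_1\in T-\tau+\mathcal N$. By (3.1), modulo the right ideal generated by $A-\hat a$ we have $m_1(\hat t)\equiv(T-\hat t)E_1$, with $E_1\in1+\hbar\mathcal A[[\zeta]]$. By Lemma 3.2(1), $\underline E_1$ acts on $a_{-,1}Z$ as a unit of $\mathbb C[[\zeta,\hbar]]$, modulo $\hbar^{N+1}$.

One more use of (2.4) gives (3.3), up to a scalar Laurent series in $\zeta$ that is independent of $\hbar$, $N$ and $Z$. Taking $N=0$ and $Z=|0\rangle$ shows that this scalar is a unit, since $\mathcal R_G\equiv\mathcal R_H\equiv J$ modulo $\hbar$. ∎

## 4. Proof of Theorem 1.1

By §2.2 and (2.2), part 1 follows once we prove, at every point $q$, that
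$$
\operatorname{Sol}(1,G_q(X),y\,dx)=\operatorname{Sol}(V,G_q(w),y\,dx^\dagger).\tag{4.1}
$$

We shall use the following normal form. Let $H\subset G_q(X)$ be the subgroup in Proposition 3.4, and choose $a$ with $\operatorname{Deck}a=H$. Write $x=x(a)$, $dx=\xi(a)\,da/a$ and $\lambda=(f(a)+t)\,da/a$, with $(1,a,t)$ a frame. The left side of (4.1) is then $\operatorname{Sol}(1,a,t)$, and
$$
\hat y=\xi(\hat a)^{-1/2}\big(f(\hat a)+\hat t+\tfrac\hbar2\big)\,\xi(\hat a)^{-1/2}.\tag{4.2}
$$

### 4.1. Points where $y$ is finite and $\psi$ is regular

Suppose first that $dx$ is regular at $q$. Apply Proposition 3.1 to $(x,y)$ and to $(x^\dagger,y)$. Then (4.1) becomes
$$
\operatorname{Sol}(U_{x,y},\operatorname{Deck}y,-x\,dy)=\operatorname{Sol}(e^{\chi(y)}U_{x,y},\operatorname{Deck}y,-x^\dagger dy),
$$
which holds by (T1) and (T2).

Suppose now that $dx$ has a pole. Then $\xi^{-1}$ and $f/\xi$ are holomorphic, so $\hat y\in\mathcal A$ by (4.2). Let $\Psi$ be a primitive of $-\tilde\psi$ at $y(q)$. The derivation $\hbar^{-1}[\Psi(\hat y),\cdot\,]$ maps $\mathcal A$ into $\hat a\mathcal A$. It therefore preserves all powers of the maximal ideal and exponentiates to an automorphism of $\mathcal A$. The images $\hat a',\hat t'$ of $\hat a,\hat t$ satisfy the hypothesis of Proposition 3.3. Let $a',t'$ be their values at $\hbar=0$.

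Along this flow $\hat y$ is constant, and $x(\hat a)$ has derivative $-\tilde\psi(\hat y)$. Hence $x(\hat a')=x-\tilde\psi(\hat y)$, and (4.2) holds with $\hat a',\hat t'$ in place of $\hat a,\hat t$. Comparing with (2.3), we see that $\hat a',\hat t'$ are the operators of the frame $(V,a',t')$, and that
$$
x^\dagger=x(a'),\qquad y\,dx^\dagger=(f(a')+t')\,da'/a' .
$$
So $\operatorname{Deck}a'$ is contained in the subgroup of $G_q(w)$ given by Proposition 3.4. Exchanging $X$ and $w$ shows that the two groups have the same order. Propositions 3.3 and 3.4 now give (4.1).

### 4.2. Points over zeros and poles of $R$

By (M), $X$ is meromorphic at $q$. Translate $y$ so that $y(q)=0$. Since dualities compose, §4.1 reduces us to $P=0$ and $R(\theta)=\theta$. Intermediate functions that would be constant are avoided by first multiplying $X$ by $e^{\gamma y}$, with $\gamma$ generic, and removing this factor at the end.

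Put $p=y/X=1/w$. Then $p\,dX=y\,dx$ and $-X\,dp=y\,dx^\dagger$. So Proposition 3.1 for the pair $(X,p)$ is exactly (4.1), provided that $U=U_{X,p}$ satisfies (2.3).

Let $\hat p=p+\hbar\partial_X=X^{-1/2}\hat yX^{-1/2}$. Using Lemma 2.1 and $[\hat p,X]=\hbar$, we get
$$
U^{-1}(y+\hbar\partial_{x^\dagger})U=\hat p^{1/2}X\hat p^{1/2}=X^{1/2}\hat pX^{1/2}=\hat y,\qquad U^{-1}wU=X^{1/2}\hat y^{-1}X^{1/2}.
$$
The relation $[\hat y,x]=\hbar$ gives
$$
\exp\big(x-\tilde\psi(\hat y)\big)=X^{1/2}\exp\big(-(\mathcal S(\hbar\partial_\theta)\tilde\psi)(\hat y)\big)X^{1/2}.
$$
Here $\mathcal S(\hbar\partial_\theta)\tilde\psi=\log\theta$, so (2.3) holds.

### 4.3. Poles of $y$

Let $y$ have a pole of order $k$, and let $dx\sim z^{r-1}dz$. If $\operatorname{Res}dx\notin\mathbb Z$, put $h(X)=1$. Otherwise let $h(X)$ be the largest divisor $h$ of $k$ such that
$$
X=X_0(b)\big(1+O(z^{k+1})\big),\qquad b=y^{-h/k},\tag{4.3}
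$$
for some single-valued $X_0$ with $d\log X_0$ meromorphic. We claim that, for the function $b$ corresponding to $h(X)$,
$$
\operatorname{Sol}(1,G_q(X),y\,dx)=\operatorname{Sol}(U_{x,y},\operatorname{Deck}b,-x\,dy).\tag{4.4}
$$
A multiple of $\log b$ in $x$ is treated as invariant under $\operatorname{Deck}b$.

This claim implies (4.1). Indeed, $w/X$ is a single-valued function of $y$, so $h(w)=h(X)$. Moreover $\chi$ is holomorphic at infinity, so (T1) and (T2) apply.

If $r\ge k$, then $h(X)=k$ and (4.4) is Proposition 3.1. Assume from now on that $r<k$, and use the normal form with $h=|H|$. Since $y=f/\xi+O(z^{1-r})$, the function $f/\xi$ has a pole of order $k$ in $z$. Reparametrize $a$ so that $f/\xi=a^{-n}$, where $n=k/h$. Put $\nu=r/h$ and $m=n-\nu\ge1$.

Let $\mathcal A_*$ be the set of sums $\sum_{j\ge1}\hat a^{mj}F_j$, where $F_j$ is homogeneous of degree $j$ in $(\hat t,\hbar)$ with coefficients in $\mathbb C[[\hat a]]$. It is closed under products, under conjugation by powers of $\hat a$, and under commutation with $\log\hat a$. By (4.2), $\hat y\in\hat a^{-n}(1+\mathcal A_*)$. Extracting the root degree by degree gives
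$$
\hat b:=\hat y^{-1/n}\in\hat a(1+\mathcal A_*),\qquad x(\hat b)-x(\hat a)\in\hat a^\nu\mathcal A_* .
$$
For a logarithmic term in $x$, the second inclusion follows from the Baker–Campbell–Hausdorff formula.

Define $\hat t'$ by
$$
\hat t'+\tfrac\hbar2=-n\,\hat b^{-n/2}\big(x(\hat b)-x(\hat a)\big)\hat b^{-n/2}\ \in\ \hat a^{-m}\mathcal A_* .
$$
By Lemma 2.1, $\hat b$ and $\hat t'$ are the operators of the frame $(U_{x,y},b,t')$, where
$$
t'=-ny\,(x(b)-x(a)),\qquad -x\,dy=-x(b)\,dy+t'\,db/b .
$$

Modulo $\hat a\mathcal A$ we have $\hat t'\equiv c_1\hat t+c_2\hbar$ with constants $c_1,c_2$. The relation $[\hat t',\hat b]=\hbar\hat b$ forces $c_1=1$. The anti-automorphism that takes formal adjoints and sends $\hbar$ to $-\hbar$ fixes $\hat a$, $\hat y$, $\hat t+\hbar/2$ and $\hat t'+\hbar/2$. This forces $c_2=0$. Proposition 3.3 now gives (4.4) with $h=|H|$ in place of $h(X)$.

It remains to check that $|H|=h(X)$. Both equal $1$ if the residue is not an integer, so assume that it is. Since $t'=O(z)$, we have $x(a)-x(b)=O(z^{k+1})$, and hence $|H|\le h(X)$.

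Conversely, suppose (4.3) holds. Since $r<k$, we can solve $X_0(a)=X$ with $a=b(1+O(z^{k+1-r}))$. Then $\operatorname{Deck}a\subset G_q(X)$, and $y$ differs from a function of $a$ by $O(z^{1-r})$. So $\operatorname{Deck}a\subset H$, which gives $h(X)\le|H|$. This proves (4.4), and with it part 1.

### 4.4. Necessity of (M)

Let (M) fail at $q$, and suppose that both $\omega$ and $\omega^\dagger$ solve their recursions. Translate $y$ so that $y(q)=0$, and put $m=\operatorname{ord}_qR(y)\ne0$. Integrating by parts in (1.4), define
$$
e_X=\operatorname*{Res}_q e^{vy}\,\tilde\omega_1=\operatorname*{Res}_q e^{vy}\Big(\langle\mathbb W(z,v)\rangle-\frac{dx}{v\hbar}\Big).
$$
Define $e_w$ in the same way from $\omega^\dagger$ and $(x^\dagger,y)$. The two swapped one-point differentials differ by $d\chi(y)$. Therefore
$$
e_w-e_X=-m\,\Phi(v\hbar),\qquad \Phi(u)=\frac1{2\sinh(u/2)}-\frac1u=-\frac u{24}+\frac{7u^3}{5760}-\cdots.\tag{4.5}
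$$

*Case 1: $dx$ has a pole of order at least two.* The coefficient of $v\hbar$ in $e_X$ is
$$
\operatorname*{Res}_q\Big(y\,\omega^{(1)}_1+\frac{B^{\rm reg}}{2\,dx}\Big),
$$
where $B^{\rm reg}$ is the restriction of $B-dx_1dx_2/(x_1-x_2)^2$ to the diagonal. By (1.1), $\omega_1^{(1)}$ has the same polar part as $\sum_{\sigma\ne1}B(z,\sigma z)/(\lambda(z)-\lambda(\sigma z))$. Symmetrizing in $z\leftrightarrow\sigma z$ gives
$$
\operatorname*{Res}_q y\,\omega_1^{(1)}=\frac12\sum_{\sigma\ne1}\operatorname*{Res}_q\frac{B(z,\sigma z)}{dx}.
$$
Both $B^{\rm reg}$ and $B(z,\sigma z)$ have at most double poles, so all these residues vanish. The same argument applies to $w$. This contradicts (4.5), where the coefficient of $v\hbar$ is $m/24$.

*Case 2: $dx$ has a simple pole with residue $c\notin\mathbb Z$.* This is the type of singularity studied in [ABDKS4]. The residue of $dx^\dagger$ is $c-m\notin\mathbb Z$, so both systems are holomorphic at $q$. In a coordinate with $x=c\log z$, the definition of $\mathbb W$ gives
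$$
\langle\mathbb W(z,v)\rangle=\frac{1+O(z)}{2\sinh(v\hbar/2c)}\,\frac{dz}z .
$$
Thus $e_X=\Phi(v\hbar/c)$, and likewise $e_w=\Phi(v\hbar/(c-m))$. The first two coefficients of (4.5) yield
$$
\frac1{c-m}=\frac1c-m,\qquad\frac1{(c-m)^3}=\frac1{c^3}-m .
$$
The first equation gives $m=c+c^{-1}$. The second then becomes $m=c^3+c^{-3}=m^3-3m$. Hence $m=\pm2$ and $c=\pm1$, a contradiction. This proves part 2. ∎

## References

[ABDKS1] A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *Topological recursion, symplectic duality, and generalized fully simple maps*, arXiv:2304.11687.

[ABDKS2] The same authors, *Symplectic duality via log topological recursion*, arXiv:2405.10720.

[ABDKS3] The same authors, *A universal formula for the x−y swap in topological recursion*, arXiv:2212.00320.

[ABDKS4] The same authors, *Log topological recursion through the prism of x−y swap*, arXiv:2312.16950.

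[ABDKS5] The same authors, *Degenerate and irregular topological recursion*, arXiv:2408.02608.

[ADK] E. Arbarello, C. De Concini, V. Kac, *The infinite wedge representation and the reciprocity law for algebraic curves*, Proc. Sympos. Pure Math. 49, Part 1 (1989), 171–190.

[AP] G. Anderson, F. Pablos Romo, *Simple proofs of classical explicit reciprocity laws on curves using determinant groupoids over an artinian local ring*, Comm. Algebra 32 (2004), 79–102.

[BBCCN] G. Borot, V. Bouchard, N. Chidambaram, T. Creutzig, D. Noshchenko, *Higher Airy structures, W algebras and topological recursion*, arXiv:1812.08738.

[BBCKS] G. Borot, V. Bouchard, N. Chidambaram, R. Kramer, S. Shadrin, *Taking limits in topological recursion*, arXiv:2309.01654.

[BDKS] B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, *Generalised ordinary vs fully simple duality for n-point functions and a proof of the Borot–Garcia-Failde conjecture*, arXiv:2106.08368.

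[BE] V. Bouchard, B. Eynard, *Think globally, compute locally*, JHEP 02 (2013), 143.

[BeE] M. Bertola, B. Eynard, *Mixed correlation functions of the two-matrix model*, arXiv:hep-th/0303161.

[BKW] V. Bouchard, R. Kramer, Q. Weller, *Topological recursion on transalgebraic spectral curves and Atlantes Hurwitz numbers*, arXiv:2304.07433.

[CH] N. Chidambaram, A. Hock, *Bouchard–Eynard topological recursion: x-y duality and integrability*, arXiv:2612.39573.

[MJD] T. Miwa, M. Jimbo, E. Date, *Solitons*, Cambridge University Press, 2000.
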